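\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}[thm]{Question}

\newcommand{\alphast}{\alpha_{\mathrm{st}}}
\newcommand{\xist}{\xi_{\mathrm{st}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\oz}{\overline{z}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title[Odd-symplectic forms via Lutz twists]{Odd-symplectic forms
via Lutz twists and a question of Fish}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Geiges and Zehmisch found infinitely many homotopically distinct
odd-symplectic forms on $S^3$ from which there is no symplectic
cobordism to a contact $3$-sphere. We give a short proof of their
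theorem, with examples defined by a formula. It needs neither surgery
nor any gluing of symplectic manifolds, and all it takes from
symplectic topology is the tightness of fillable contact structures.
\end{abstract}

\maketitle


\section{Introduction}
An \emph{odd-symplectic form} on an oriented $3$-manifold is a closed
$2$-form $\omega$ without zeros. Its kernel is an oriented line field,
which generates the \emph{characteristic flow}. For compact
hypersurfaces in the standard symplectic~$\R^4$, J.~Fish and
H.~Hofer~\cite{fiho23} have shown that this flow always has an orbit
that is not dense. Their proof makes use of the surrounding symplectic
manifold, so one would like to know whether an abstract odd-symplectic
form can be supplied with similar surroundings.

This leads to the question below, recorded
in~\cite[Question~1.2]{geze20}. We orient a symplectic $4$-manifold
$(W,\Omega)$ by $\Omega^2$, and $\partial W$ as its boundary.
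A contact structure $\ker\alpha$ is called positive or negative
according to the sign of $\alpha\wedge\rmd\alpha$; its planes are
oriented by~$\rmd\alpha$. By $S^3_{\pm}$ we mean two copies of
$S^3\subset\C^2$ with the usual orientation.

\begin{quest}[Fish]
\label{quest:Fish}
Given an odd-symplectic form $\omega$ on $S^3_-$, is there a compact
symplectic manifold $(W,\Omega)$ with $\partial W=S^3_+-S^3_-$, where
$\Omega$ restricts to $\omega$ on $TS^3_-$, and $\Omega|_{\xi}>0$ for
some positive contact structure $\xi$ on~$S^3_+$?
\end{quest}

The purpose of this note is to give a simple proof of the answer
found by H.~Geiges and K.~Zehmisch~\cite[Theorem~1.4]{geze20}.

\begin{thm}[Geiges--Zehmisch]
\label{thm:main}
There are odd-symplectic forms $\omega_1,\omega_2,\ldots$ on~$S^3$,
whose kernels have pairwise different Hopf invariants, such that
Question~\ref{quest:Fish} has a negative answer for every~$\omega_k$.
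\end{thm}

We make no assumption on the topology of $W$, not even that it be
connected, and $\Omega$ need not be exact.

The examples in \cite{geze20} come from Legendrian surgery on
$S^1\times S^2$. They are told apart by Gompf's $d_3$-invariant, which
requires the intersection form and the Chern class of a handlebody.
A hypothetical $W$ is then modified, doubled and glued to further
cobordisms until one arrives at a contradiction to D.~McDuff's
theorem~\cite[Theorem~1.4]{mcdu91} on the connectedness of convex
boundaries. Here all of these constructions are dispensed with. In place
of McDuff's theorem we quote the following older result, and we apply it
to $W$ as it stands. Recall that a contact structure is
\emph{overtwisted} if there is an embedded disc that is tangent to the
contact planes at all of its boundary points, and \emph{tight} otherwise.

\begin{thm}[Eliashberg--Gromov]
\label{thm:EG}
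Let $(W,\Omega)$ be a compact symplectic $4$-manifold, and $\zeta$ a
positive contact structure on its possibly disconnected boundary,
with $\Omega|_{\zeta}>0$. Then $\zeta$ is tight on every component
of~$\partial W$.
\end{thm}

The original sources are \cite{grom85,elia90}. For disconnected boundary,
where one speaks of semi-fillings, see \cite[Section~3.2]{elth98} or
\cite[Section~2]{etny04}. Apart from this theorem and the definition of
the Hopf invariant as a linking number, our proof is self-contained.

The ingredients have a history. To treat a negative contact structure
at the lower end of a cobordism as part of a convex boundary is the
device by which Y.~Eliashberg and W.~Thurston~\cite{elth98} prove that
contact structures close to a taut foliation are tight; a recent use of
negative contact structures transverse to a flow can be found
in~\cite{bein26}. The contact forms we use go back to
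R.~Lutz~\cite{lutz77}, and the value of their Hopf invariant, which we
derive below, is stated in~\cite{elfr09,voge18}. Topologically trivial
cobordisms were studied before \cite{geze20} by K.~Cieliebak and
E.~Volkov~\cite{civo15}. They found a form on $S^3$ with no such
cobordism to the standard sphere, and they used fillability to exclude
such cobordisms from the standard sphere to a positive overtwisted one.
The contribution of this note is the observation that the
Eliashberg--Thurston device, applied to the mirror images of Lutz's
forms, yields Theorem~\ref{thm:main}.


\section{Idea of the proof}
In Question~\ref{quest:Fish}, the sphere $S^3_-$ appears in $\partial W$
with its orientation reversed. A negative contact structure on $S^3_-$
is therefore a positive one from the point of view of~$W$. If $\omega$
is the differential of a negative contact form, then $W$ satisfies the
hypothesis of Theorem~\ref{thm:EG} at both ends, and so this contact
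form cannot be overtwisted.

All we need, then, is a sequence of homotopically distinct overtwisted
contact forms. We write down positive ones in
Section~\ref{section:examples}, find their Hopf invariants in
Section~\ref{section:Hopf}, and reflect them in
Section~\ref{section:proof}. The comments in
Section~\ref{section:further} are not needed for the proof.


\section{Explicit description of the examples}
\label{section:examples}
On $S^3\setminus\{z_1=0\}$ introduce coordinates $(\theta,r,\varphi)$ by
\[ (z_1,z_2)=\rme^{\rmi\theta}
\bigl(\sqrt{1-r^2},\,r\rme^{\rmi\varphi}\bigr).\]
The $\theta$-curves are the oriented Hopf fibres, and the standard
positive contact form is
\[ \alphast=\im(\oz_1\,\rmd z_1+\oz_2\,\rmd z_2)
=\rmd\theta+r^2\,\rmd\varphi.\]
Notice that $\alphast$ is invariant under~$\SU(2)$.

Fix $k\geq 1$, and choose $A_1,\ldots,A_k\in\SU(2)$ that send the fibre
$C=\{z_2=0\}$ to $k$ distinct fibres. Let $V=\{r\leq\varepsilon\}$ be a
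solid torus around~$C$, so thin that the $A_j(V)$ are disjoint.
Take a smooth non-decreasing function
$\psi\colon[0,\varepsilon]\rightarrow[-\pi,0]$ with
\begin{itemize}
\item[(i)] $\psi(r)=r^2-\pi$ near $r=0$, and $\psi(r)=0$ near
$r=\varepsilon$;
\item[(ii)] $\psi'>0$ wherever $-\pi<\psi<0$.
\end{itemize}
On $V$ we set
\begin{equation}
\label{eqn:twist}
\alpha:=\cos\psi(r)\,\alphast+\sin\psi(r)\,\rmd\varphi.
\end{equation}
This form equals $\alphast$ near~$\partial V$. It is smooth along~$C$,
because $r^2\,\rmd\varphi$ and $\sin(r^2)/r^2$ are. Define $\alpha_k$ to
be $(A_j)_*\alpha$ on $A_j(V)$, $j=1,\ldots,k$, and $\alphast$ on the
rest of~$S^3$. In the usual terminology, we have made a Lutz twist along
$k$ Hopf fibres.

\begin{lem}
\label{lem:ot}
The $1$-form $\alpha_k$ defines a positive overtwisted contact structure.
\end{lem}

\begin{proof}
It suffices to consider $\alpha=h_1\,\rmd\theta+h_2\,\rmd\varphi$ on~$V$,
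where $h_1=\cos\psi$ and $h_2=r^2\cos\psi+\sin\psi$. We have
\[ \alpha\wedge\rmd\alpha
=(h_1h_2'-h_2h_1')\,\rmd\theta\wedge\rmd r\wedge\rmd\varphi
=\Bigl(\cos^2\psi+\frac{\psi'}{2r}\Bigr)\,\alphast\wedge\rmd\alphast.\]
The last factor in parentheses equals $2$ along $C$ by~(i), and it is
positive elsewhere by~(ii).

The function $h_2$ is negative for small $r>0$ and positive at
$r=\varepsilon$, so it has a first positive zero~$r_0$. Along the
boundary of the disc $\{\theta=0,\ r\leq r_0\}$ the form $\alpha$ is a
multiple of~$\rmd\theta$, so there the disc is tangent to $\ker\alpha$.
\end{proof}


\section{Computing the Hopf invariant}
\label{section:Hopf}
The complex $1$-form $\eta=z_1\,\rmd z_2-z_2\,\rmd z_1$ is likewise
$\SU(2)$-invariant. At the point $(1,0)$ we have $\alphast=\im\rmd z_1$
and $\eta=\rmd z_2$. Hence $\alphast$ and the real and imaginary parts of
$\eta$ trivialise $T^*S^3$, and any real $1$-form can be written
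uniquely as
\[ \beta=a\,\alphast+\im(b\eta),\qquad
(a,b)\colon S^3\longrightarrow\R\times\C.\]
If $\beta$ has no zeros, we normalise $(a,b)$ to a map
$g\colon S^3\rightarrow S^2$. The \emph{Hopf invariant} $h(\beta)$ is the
linking number of the oriented preimages of two regular values of~$g$.
It depends only on the homotopy class of~$g$.

\begin{lem}
\label{lem:Hopf}
We have $h(\alpha_k)=k(k-2)$.
\end{lem}

\begin{proof}
Outside the solid tori, $g$ is constant equal to $(1,0)$. By the
invariance of $\alphast$ and~$\eta$, each of the maps $g\circ A_j|_V$ is
the one determined by~$\alpha$. Since
\[ \rmd\varphi=\im\Bigl(\frac{\rmd z_2}{z_2}-\frac{\rmd z_1}{z_1}\Bigr)
=\im\frac{\eta}{z_1z_2},\]
we read off from (\ref{eqn:twist}) that the coefficients of $\alpha$ are
\[ a=\cos\psi,\qquad b=\frac{\sin\psi}{z_1z_2}.\]
Thus $a$ vanishes precisely on the torus $\{r=r_1\}$, where
$\psi(r_1)=-\pi/2$. On this torus we have $\partial_ra>0$ and
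$b/|b|=-\rme^{-\rmi(2\theta+\varphi)}$. It follows that every point
$(0,-\rme^{-\rmi c})$ of the equator of $S^2$ is a regular value of~$g$,
and that its preimage consists of the $k$ circles $A_j\gamma_c$, where
\[ \gamma_c(\theta)=
\Bigl(\sqrt{1-r_1^2}\,\rme^{\rmi\theta},\,
r_1\rme^{\rmi(c-\theta)}\Bigr).\]
By continuity in $c$, and because the $A_j$ preserve orientation, the
preimage orientations are either all given by $\theta$ or all
by~$-\theta$. In both cases
\[ h(\alpha_k)=\sum_{i,j=1}^k\lk(A_i\gamma_0,A_j\gamma_{\pi}).\]

The linking number of $C$ with a loop in its complement is the winding
number of $z_2$ along that loop. This is $-1$ for~$\gamma_{\pi}$, and $+1$
for any Hopf fibre other than~$C$. We can shrink $\gamma_0$ radially to
$C$ without meeting~$\gamma_{\pi}$, so each term with $i=j$ equals~$-1$.
For $i\neq j$ the two circles shrink to Hopf fibres inside disjoint solid
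tori, so the term equals~$+1$. The sum is $-k+k(k-1)=k(k-2)$.
\end{proof}


\section{Proof of Theorem~\ref{thm:main}}
\label{section:proof}
Let $\rho(z_1,z_2)=(z_1,\oz_2)$, an orientation-reversing involution
of~$S^3$, and set
\[ \omega_k:=\rho^*\rmd\alpha_k,\qquad
\zeta_k:=\ker\rho^*\alpha_k,\qquad k\geq 1.\]
By Lemma~\ref{lem:ot}, $\zeta_k$ is a negative overtwisted contact
structure. The closed form $\omega_k$ is positive on~$\zeta_k$, and in
particular odd-symplectic.

Suppose that $(W,\Omega)$ and $\xi$ are as in Question~\ref{quest:Fish},
with $\omega=\omega_k$. Then $\xi$ and $\zeta_k$ together form a positive
contact structure on $\partial W=S^3_+-S^3_-$ on which $\Omega$ is
positive. Since $\zeta_k$ is overtwisted, this contradicts
Theorem~\ref{thm:EG}.

It remains to tell the $\omega_k$ apart. For any odd-symplectic form
$\omega$ on~$S^3$, the $1$-forms $\beta$ with $\beta\wedge\rho^*\omega>0$
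make up a non-empty convex set, which is determined by the oriented line
field $\ker\omega$. So $h(\beta)$ is a homotopy invariant of this line
field: it is the Hopf invariant relative to the mirror image of our
trivialisation. For $\omega=\omega_k$ we may take $\beta=\alpha_k$. By
Lemma~\ref{lem:Hopf} the invariant equals $(k-1)^2-1$, and these numbers
are distinct for $k=1,2,\ldots$\qed


\section{On the scope of the argument}
\label{section:further}
Only one property of $\omega_k$ was used to exclude a cobordism, namely,
that it is positive on a negative overtwisted contact structure. The
upper end of $W$ could have been any closed contact $3$-manifold, or empty.

\begin{rem}
Like the surgery examples in~\cite{geze20}, the $\omega_k$ have an open
set of periodic characteristics. Positivity on $\zeta_k$, however, is a
$C^0$-open condition. So the answer to Question~\ref{quest:Fish} is
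negative for every closed $2$-form $C^0$-close to~$\omega_k$, whatever
its dynamics. This includes small perturbations of the kind made in
\cite[Section~7]{geze20}.
\end{rem}

\begin{rem}
By the theorem of Lutz and Martinet, see \cite[Sections 4.3
and~4.5]{geig08}, each homotopy class of cooriented plane fields on a
closed oriented $3$-manifold contains a positive overtwisted contact
structure. Applying this to $-M$ in place of Lemmas \ref{lem:ot}
and~\ref{lem:Hopf}, one obtains odd-symplectic forms without a cobordism
to any contact manifold on every closed oriented $3$-manifold~$M$, and
in every homotopy class of oriented line fields.
\end{rem}

\begin{rem}
For connected $W$, the case treated in~\cite{geze20}, our use of
Theorem~\ref{thm:EG} involves nothing deeper than two of the results
quoted there. Indeed, one may attach to the overtwisted end of $W$ a
cobordism to the standard sphere $(S^3,\xist)$, see
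\cite[Theorem~1.2]{etho02} and \cite[Remark~1.3]{geze20}, and the two
convex boundary components then violate McDuff's theorem.
\end{rem}


\end{document}
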